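\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\EW}{\mathrm{EW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ED}{\mathrm{EADPoA}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Two Coin Ties Suffice: A Short Proof That\\ Iterative Voting Improves Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kavner and Xia showed that, under impartial culture, the worst equilibrium winner of iterative plurality exceeds the truthful winner in expected social welfare by at least a constant. Their proof combines a computation over Bayesian networks with outside theorems on the likelihood of ties. We give a short, self-contained proof built on one quantity: the probability $\beta_n$ that $n$ fair coins split evenly. The election is close with probability at least $\beta_n$. When two alternatives are in contention, each supporter of another alternative is pivotal between them with probability at least $\beta_n$. The expected gain is therefore at least of order $n\beta_n^2$, which tends to $2/\pi$. The argument also yields an explicit constant.
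\end{abstract}

\section{Introduction}

A group that votes on a common decision often sees the running tally before the decision is final. A member whose favorite cannot win may then prefer to back a contender, and her switch may prompt others to switch in turn. \citet{Meir10} modeled this process as \emph{iterative voting} and showed that it converges under the plurality rule.

Whether the group is better off afterwards is a separate matter. \citet{Branzei13} measured the damage by the \emph{additive dynamic price of anarchy}, the welfare lost in passing from the truthful winner to the worst reachable equilibrium winner. \citet{KX21} found that this loss can be linear in the number of agents. Their main theorem (Theorem~2 of their paper) says that the average case is quite different: for uniformly random preferences the expected loss is $-\Omega(1)$, so strategic voting helps. The proof is long and relies on further results about tied elections. This leads us to ask:
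\begin{center}
\emph{Is there an elementary reason why iterative voting improves welfare?}
\end{center}

\subsection{Our Contributions}

We give such a reason and turn it into a complete proof (Theorem~\ref{thm:main}). The proof covers every number $m\ge3$ of alternatives, an adversarial order of moves, and every rank-based utility vector for which the conclusion is true. It bounds the expected gain in large elections below by $\eta/20$, where $\eta$ is the average utility gap between two positions other than the first. We prove all the facts about voting that we need. The strongest outside tools are Chebyshev's inequality and Stirling's formula.

\paragraph{Techniques.}
Two observations do most of the work. The first is that the welfare gain can be counted one agent at a time: in a race between two alternatives, an agent whose favorite is out of contention gains in expectation exactly when she is pivotal (Lemma~\ref{lem:loss}). The second is that sharing the votes of the two leaders evenly between them keeps both in the lead. Hence an election is at least as likely to be close as $n$ coins are to split evenly (Lemma~\ref{lem:ties}). Races among three or more alternatives are rare, and one variance bound handles all of them.

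\subsection{Related Work and Discussions}

\paragraph{Earlier proofs.}
From \citet{KX21} we keep the plan of conditioning on first choices and sorting profiles by their number of potential winners. We also use their observation that a two-way race ends in a majority vote, which we reprove by their alternation argument as Lemma~\ref{lem:dyn}(ii). For two-way races they evaluate a triple sum using a binomial identity, proved by induction. They treat three-way races by Hoeffding's inequality and larger races separately, and they take the tie probabilities from \citet{Gillett77} and from the polyhedral theorem of \citet{Xia21}. Here pivotality replaces the sum and the identity, and Lemma~\ref{lem:ties} replaces the imported theorems. The sequel \citep{KX24} treats more general distributions for $m=3$. It again uses the polyhedral theorem, together with local limit theorems.

\paragraph{Borrowed ideas.}
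Lemma~\ref{lem:dyn}(i) is known from \citet{Meir10}, \citet{RW12}, and \citet{Branzei13}. The link between a voter's expected benefit and her chance of being pivotal is classical in the study of voting power \citep{Penrose46,DS79}. Encoding tie-breaking by fractional scores is a standard device. So is conditioning on the sum of two scores, which \citet{WBW26} recently used to bound the probability of near-ties from above.

\section{Preliminaries}

\paragraph{Basic setting.}
There are $n$ agents and $m\ge3$ alternatives $1,\dots,m$. A \emph{profile} $P=(R_1,\dots,R_n)$ lists the agents' strict rankings. The \emph{score} $s(a)$ is the number of votes for $a$. Plurality elects the alternative of highest score, with ties going to the smallest index. Equivalently, it elects the alternative of highest \emph{adjusted score}
\[
\sigma(a)=s(a)-a/m .
\]
Adjusted scores are never equal. Outside the appendix, scores refer to the truthful votes, in which every agent names her first choice. The truthful winner is $r(P)$.

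\paragraph{Utility and social welfare.}
Fix $\vec u=(u_1,\dots,u_m)$ with $u_1\ge\dots\ge u_m\ge0$. Agent $j$ has utility $u(R_j,a)=u_i$ for the alternative $a$ in position $i$ of her ranking. The \emph{social welfare} of $a$ is $\SW(a)=\sum_j u(R_j,a)$. Constants in asymptotic notation may depend on $m$ and $\vec u$.

\paragraph{Iterative plurality voting.}
Voting starts from the truthful votes. In a \emph{best-response step}, one agent changes her vote so as to obtain the best winner she can, provided that she strictly prefers it to the current winner. Steps are taken in any order until none is possible. The alternatives that can be the final winner form the set $\EW(P)$ of \emph{equilibrium winners}. The \emph{potential winners} are those that would win with one extra vote:
\[
\PW(P)=\{a:\sigma(a)+1>\sigma(r(P))\}.
\]
Each of them has score $s(r(P))$ or $s(r(P))-1$. When $\PW(P)=\{a,b\}$, a \emph{third-party agent} is one whose first choice is neither $a$ nor $b$. The following lemma, proved in Appendix~\ref{app:dyn}, is all we need about the dynamics.

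\begin{lem}\label{lem:dyn}
(i) Every best-response sequence from the truthful votes is finite, and $\EW(P)\subseteq\PW(P)$.

(ii) Suppose $\PW(P)=\{a,b\}$ with $a=r(P)\neq b$. Let $M$ be the number of third-party agents who prefer $b$ to $a$, minus the number who prefer $a$ to $b$. Then $\EW(P)=\{b\}$ if $M>0$, and $\EW(P)=\{a\}$ otherwise.
\end{lem}

\begin{ex}
Take five agents with rankings $1\succ2\succ3$, $1\succ3\succ2$, $2\succ1\succ3$, $2\succ3\succ1$, and $3\succ2\succ1$. The adjusted scores are $(5/3,4/3,0)$, so $r(P)=1$ and $\PW(P)=\{1,2\}$. The only third-party agent is the last one. She switches to $2$, the process stops, and welfare rises by $u_2-u_3$.
\end{ex}

\paragraph{Coin ties.}
Let $\beta_k=2^{-k}\binom{k}{\lfloor k/2\rfloor}$, the largest point probability of the binomial distribution $\mathrm{Bin}(k,1/2)$. Each point probability for $k+1$ is an average of two for $k$, so $\beta_k$ is nonincreasing. Stirling's formula gives $k\beta_k^2\to2/\pi$.

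\section{Expected Additive DPoA}

From now on $P$ follows \emph{impartial culture}: the rankings are independent and uniform.

\begin{dfn}[\citealp{Branzei13,KX21}]
The \emph{adversarial loss} and the \emph{expected additive dynamic price of anarchy} are
\[
D^+(P)=\SW(r(P))-\min_{a\in\EW(P)}\SW(a),\qquad \ED=\E[D^+(P)].
\]
\end{dfn}

\begin{thm}\label{thm:main}
Fix $m\ge3$ and $\vec u$ with $u_2>u_m$. Let $\eta>0$ be the average of $u_i-u_\ell$ over all $2\le i<\ell\le m$. Then $\ED\le-\eta/20$ for all sufficiently large $n$. In particular, $\ED=-\Omega(1)$.
\end{thm}

\citet{KX21} omit the condition $u_2>u_m$ from their statement but assume it in their proof, and it is necessary. If $u_2=u_m$, then $\SW(a)=nu_m+(u_1-u_m)s(a)$ is maximized by $r(P)$, so $D^+\ge0$ on every profile. The claim must also be read asymptotically, since $D^+=0$ when $n=1$.

\begin{proof}
Let $T$ be the vector of first choices, which determines $r(P)$ and $\PW(P)$. Call $T$ \emph{exceptional} if $|\PW(P)|\ge3$ or some score is below $n/(2m)$. Call it \emph{good} if $|\PW(P)|=2$ and it is not exceptional. In all other cases $|\PW(P)|=1$, and $D^+=0$ by Lemma~\ref{lem:dyn}(i).

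A good $T$ has at least $(m-2)n/(2m)\ge n/6$ third-party agents. Lemmas~\ref{lem:loss} and~\ref{lem:ties} below therefore give
\begin{align*}
\E[D^+\mid T]&\le u_1-\eta n\beta_n/12 \ \text{ for good } T, & \Pr(\text{good})&\ge\beta_n-O(1/n),\\
\E[D^+\mid T]&\le O(\sqrt n)\ \text{ for all } T, & \Pr(\text{exceptional})&=O(1/n).
\end{align*}
Since $\beta_n=\Theta(n^{-1/2})$, the bound $u_1-\eta n\beta_n/12$ is negative for large $n$. Thus
\[
\ED\le\bigl(\beta_n-O(1/n)\bigr)\Bigl(u_1-\frac{\eta n\beta_n}{12}\Bigr)+O(n^{-1/2})
=-\frac{\eta}{12}\,n\beta_n^2+O(n^{-1/2}).
\]
The right side tends to $-\eta/(6\pi)$, and $6\pi<20$.
\end{proof}

The two factors $\beta_n$ come from two ties. One is the tie among third-party agents that makes a given agent pivotal. The other is the tie in the truthful election that lets anyone move at all. We take them in this order.

\begin{lem}[\bf Loss given the first choices]\label{lem:loss}
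(i) For every $T$, $\E[D^+\mid T]\le mu_1\sqrt{n+1}$.

(ii) If $|\PW(P)|=2$ and there are $k$ third-party agents, then $\E[D^+\mid T]\le u_1-\eta k\beta_n/2$.
\end{lem}

\begin{proof}
Condition on $T$ throughout. The rankings remain independent, and each is uniform below its first position. Let $a=r(P)$. For another potential winner $b$, put
\[
\Delta_j=u(R_j,b)-u(R_j,a),\qquad X_b=\sum\nolimits_j\Delta_j=\SW(b)-\SW(a).
\]
An agent's expected utility is $u_1$ for her first choice and $\bar u=(u_2+\dots+u_m)/(m-1)$ for any other alternative. Hence
\[
\mu:=\E X_b=(u_1-\bar u)\bigl(s(b)-s(a)\bigr)\in[-u_1,0].
\]

\paragraph{Part (i): Bound the variance.}
The $\Delta_j$ are independent and $|\Delta_j|\le u_1$, so
\[
(\E|X_b|)^2\le\E X_b^2=\mu^2+\sum\nolimits_j\operatorname{Var}\Delta_j\le(n+1)u_1^2 .
\]
By Lemma~\ref{lem:dyn}(i), $D^+$ is at most the sum of $|X_b|$ over the fewer than $m$ choices of $b$.

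\paragraph{Part (ii): Count the gain per agent.}
By Lemma~\ref{lem:dyn}(ii),
\[
-\E D^+=\sum\nolimits_j\E\bigl[\Delta_j\one\{M>0\}\bigr].
\]
For a third-party agent $j$, the positions of $a$ and $b$ form a uniform ordered pair of distinct elements of $\{2,\dots,m\}$. So she adds a fair sign $\pm1$ to $M$, and
\[
\E\Delta_j=0,\qquad \E\bigl[\Delta_j\one\{j\text{ prefers }b\text{ to }a\}\bigr]=\eta/2 .
\]
Let $S$ be the sum of the other $k-1$ signs, which is independent of $R_j$. Given $S\notin\{0,1\}$, agent $j$ has no effect on whether $M>0$, and her term has mean $0$. Given $S\in\{0,1\}$, she is pivotal: $M>0$ exactly when she prefers $b$, and her term has mean $\eta/2$. As $\Pr(S\in\{0,1\})=\beta_{k-1}\ge\beta_n$, the third-party agents contribute at least $\eta k\beta_n/2$ in total.

The remaining $\Delta_j$ are independent of $M$ and their means sum to $\mu$. They contribute $\mu\Pr(M>0)\ge-u_1$.
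\end{proof}

\begin{lem}[\bf Likelihood of ties]\label{lem:ties}
(i) $\Pr(|\PW(P)|\ge2)\ge\beta_n$. \quad (ii) $\Pr(T\text{ is exceptional})=O(1/n)$.
\end{lem}

\begin{proof}
\textbf{Part (i): Even out the leaders.}
For $a<b$, let $L_{ab}$ be the event that $a$ and $b$ have the two highest adjusted scores. Condition on the vector $z$ of the other $m-2$ scores. This fixes $N=s(a)+s(b)$, and $s(a)$ is $\mathrm{Bin}(N,1/2)$. The \emph{even split} $s(a)=\lfloor N/2\rfloor$ has probability $\beta_N\ge\beta_n$, and it gives $|\sigma(a)-\sigma(b)|<1$.

Any other split keeps $\sigma(a)+\sigma(b)$ and shifts $\sigma(a)-\sigma(b)$ by a nonzero even integer, so it lowers $\min\{\sigma(a),\sigma(b)\}$. Therefore, if any split produces $L_{ab}$, the even split does, and then both $a$ and $b$ are potential winners. It follows that
\[
\Pr\bigl(L_{ab}\text{ and }|\PW(P)|\ge2\bigm| z\bigr)\ge\beta_n\Pr(L_{ab}\mid z),
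\]
because either the right side is zero or the left side is at least $\beta_n$. Average over $z$ and sum over all pairs. The events $L_{ab}$ partition the profiles, so (i) follows.

\paragraph{Part (ii): Take a union bound.}
Each score has mean $n/m$ and variance at most $n/m$. By Chebyshev's inequality it is below $n/(2m)$ with probability at most $4m/n$. If no score is that small but $|\PW(P)|\ge3$, then some three alternatives share $K\ge n/(2m)$ votes in parts $K_1,K_2,K_3$ that differ by at most one. For a fixed triple and given $K$, there are at most three such splits. By Stirling's formula, each has conditional probability
\[
\frac{K!}{K_1!\,K_2!\,K_3!}\,3^{-K}=O(1/K)=O(1/n).
\]
Summing over the $m$ alternatives and the $\binom m3$ triples proves (ii).
\end{proof}

\section{Conclusions and Future Work}

The constant welfare gain of iterative plurality is a product of three factors. A two-way race arises with probability $\Omega(n^{-1/2})$, it typically involves $\Omega(n)$ third-party agents, and each of them is pivotal with probability $\Omega(n^{-1/2})$. The order of moves matters only in larger races, which cost $O(n^{-1/2})$ in expectation.

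We did not optimize the constant, nor determine the smallest $n$ from which the expected loss is negative. Another direction is to leave impartial culture. There an agent who is not pivotal need not contribute zero on average, and the expected loss can have either sign \citep{KX24}. It would be interesting to know whether counting agent by agent shortens that analysis too.

\appendix

\section{Deferred Proof of Lemma~\ref{lem:dyn}}\label{app:dyn}

\begin{proof}
An agent's \emph{menu} is the set of winners she can obtain by some vote, with the other votes held fixed. A best-response step elects the mover's favorite from her menu. A step is of \emph{Type~1} if the mover was voting for a loser. In such a step the old winner $v$ keeps its score, so the new winner $w$ is the alternative that receives the vote, and the highest adjusted score increases.

\paragraph{Step 1: Menus shrink.}
We claim that just after a Type~1 step by agent $i$, every agent's menu is contained in $i$'s menu. Both $v$ and $w$ are in $i$'s menu. Let $\sigma$ denote adjusted scores after the step, and let $c\notin\{v,w\}$ be in some agent's menu. One change of vote lowers at most one of $v$ and $w$, and $\sigma(w)>\sigma(v)$, so $\sigma(c)+1>\sigma(v)$. Had $i$ voted for $c$ instead of $w$, then $c$ would have $\sigma(c)+1$. No other alternative would have more than it had before the step, when the maximum was $\sigma(v)$. So $c$ is in $i$'s menu.

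\paragraph{Step 2: Every step is of Type 1.}
Suppose this holds for all steps so far, and consider an agent who votes for the current winner. Either she ranks it first, or she chose it as her favorite from an earlier menu, which contains her present menu by Step~1. In both cases she cannot improve, so the next step is also of Type~1.

The highest adjusted score thus increases at every step, and the sequence is finite. By Step~1, every new winner lies in the first mover's menu. That menu is contained in $\PW(P)$, because the first mover was not voting for $r(P)$. This proves (i).

\paragraph{Step 3: Two potential winners alternate.}
Let $\PW(P)=\{a,b\}$ with $a=r(P)$. Each step gives a new vote to whichever of $a$ and $b$ is losing, cast by an agent who prefers it to the other. Anyone voting for $a$ or $b$ therefore already votes for the one she prefers, and does not move. So the movers are third-party agents, each moving at most once, alternately for $b$ and for $a$.

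The gap $g\in(0,1)$ between the two adjusted scores becomes $1-g$ at each step. Hence any third-party agent who has not moved and prefers the losing side can still improve. The process stops exactly when the losing side has no such agent left. Since $b$'s side moves first, $b$ wins if and only if it has strictly more third-party supporters, that is, $M>0$. This proves (ii).
\end{proof}

\end{document}
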